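# A SHORT PROOF OF THE COVARIANCE CHARACTERIZATION FOR MEANS OF GAUSSIAN SYMMETRIC MATRICES

Claude

*Autonomous unpublished manuscript*

Schwartzman, Mascarenhas and Taylor showed that constrained maximum likelihood estimation of the mean of a Gaussian symmetric matrix reduces to ordinary least squares, throughout a natural class of parameter sets, exactly when the covariance is orthogonally invariant. This note gives a short, self-contained proof that covers their one- and two-sample theorems at once. Sufficiency follows by separating variables, and necessity by projecting onto a hyperplane. The same argument applies to any number of samples, to sets that are not manifolds, and to global maxima of the likelihood as well as critical points.

**1. Introduction.** Suppose that we observe $r\ge 1$ samples

$$(1)\qquad Y_{ji}=M_j+Z_{ji},\qquad j=1,\dots,r,\quad i=1,\dots,n_j,$$

in the space $\mathcal S_p$ of real symmetric $p\times p$ matrices, $p\geq 2$. The errors are independent copies of a centered, nondegenerate Gaussian matrix $Z$. Give $\mathcal S_p$ the inner product $\langle A,B\rangle=\operatorname{tr}(AB)$, and regard the covariance as the self-adjoint, positive definite operator $\Sigma$ defined by

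$$\operatorname{cov}(\langle A,Z\rangle,\langle B,Z\rangle)=\langle A,\Sigma B\rangle .$$

It is *orthogonally invariant* if $QZQ'$ has the law of $Z$ for every orthogonal matrix $Q$.

Let $M=(M_1,\dots,M_r)$ be restricted to a set $\mathcal M\subset\mathcal S_p^r$, and let $\bar Y=(\bar Y_1,\dots,\bar Y_r)$ be the sample means. For given $\Sigma$, maximum likelihood estimators (MLEs) and least squares estimators minimize, respectively,

$$(2)\qquad g_\Sigma(M)=\sum_{j=1}^r n_j\langle \bar Y_j-M_j,\Sigma^{-1}(\bar Y_j-M_j)\rangle,\qquad g_0(M)=\sum_{j=1}^r n_j\|\bar Y_j-M_j\|^2$$

over $\mathcal M$. The main result of Schwartzman, Mascarenhas and Taylor [7], Theorems 3.1 and 3.2, characterizes orthogonal invariance by comparing the critical points of these two functions when $r=1$ and $r=2$. It underlies their explicit estimators and tests for eigenvalues and eigenvectors. We restate it in full as Corollary 3.1 and obtain it from the slightly stronger Theorem 3.1.

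Orthogonally invariant covariances were classified by Mallows [5]. They have since been used for random fields (Cheng and Schwartzman [1]) and for the design of diffusion tensor experiments (Gasbarra, Pajevic and Basser [2]). The classification is also the representation theorem for isotropic linear elasticity. The symmetry argument we give for it is the standard one from that subject; see Gurtin [3].

For linear models, the comparison in (2) is classical. Kruskal [4] showed that generalized and ordinary least squares agree on a subspace exactly when the covariance preserves that subspace. McElroy [6] connected their agreement in regressions with an intercept to errors having a common variance and a common correlation. Our necessity argument uses these ideas, with the identity matrix $I_p$ as the intercept. The splitting of a matrix into traceless and scalar parts is classical too, and [7] applies it to tangent vectors. Here it is applied to the parameter set itself, which removes the need for cases. None of the cited results is assumed below.

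Section 2 describes the parameter sets, Section 3 contains the proof, and Section 4 compares it with the original.

**2. Parameter sets: overview.** Write each mean uniquely as $M_j=A_j+t_jI_p$ with $\operatorname{tr}(A_j)=0$. This gives linear coordinates $A=(A_1,\dots,A_r)$ and $t=(t_1,\dots,t_r)$ on $\mathcal S_p^r$.

DEFINITION 2.1. A set $\mathcal M\subset \mathcal S_p^r$ is a *product set* if it has the form $\mathcal A\times\mathcal T$ in the coordinates $(A,t)$.

The four classes appearing in the theorems of [7] (see Definitions 3.1 and 3.2 there) are the product sets with the following second factors. Here $\mathcal I_p$ is the line spanned by $I_p$.

| Samples | Name in [7] | $\mathcal T$ |
|---|---|---|
| $r=1$ | orthogonal to $\mathcal I_p$ | a point |
| $r=1$ | parallel to $\mathcal I_p$ | $\mathbb R$ |
| $r=2$ | parallel to $(\mathcal I_p,\mathcal I_p)$ | a line with direction $(1,1)$ |
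| $r=2$ | parallel to $\mathcal I_p\times\mathcal I_p$ | $\mathbb R^2$ |

For example, prescribing the eigenvalues gives a set of the first kind, and prescribing the eigenvectors gives one of the second. Requiring two means to share their eigenvalues gives the third kind, and requiring them to share their eigenvectors gives the fourth.

We also need the affine hyperplanes

$$(3)\qquad \{M\in\mathcal S_p^r:\langle B,M_1\rangle=c\},\qquad B\in\mathcal S_p\setminus\{0\},\quad \operatorname{tr}(B)=0,\quad c\in\mathbb R.$$

Since $\langle B,I_p\rangle=0$, the equation does not involve $t$. These hyperplanes are therefore product sets with $\mathcal T=\mathbb R^r$.

A point $x$ of a subset of Euclidean space is *critical* for a smooth function $g$ on that subset if $(g\circ\gamma)'(0)=0$ for every $C^1$ curve $\gamma$ in the subset, defined on an open interval about $0$, with $\gamma(0)=x$. On an embedded submanifold this is the usual definition.

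**3. General estimation of the mean.**

3.1. *Invariant covariance structures.* We begin with the classification due to Mallows.

LEMMA 3.1. *$\Sigma$ is orthogonally invariant if and only if there are $\alpha,\beta>0$ such that*

$$(4)\qquad \Sigma B=\alpha B\ \text{ for all traceless } B\in\mathcal S_p,\qquad \Sigma I_p=\beta I_p .$$

PROOF. The map $X\mapsto QXQ'$ is an isometry of $\mathcal S_p$, and a centered Gaussian law is determined by its covariance. Hence invariance means that

$$(5)\qquad \Sigma(QXQ')=Q(\Sigma X)Q'\qquad\text{for all } X\in\mathcal S_p\text{ and all orthogonal } Q.$$

Conjugation preserves traces and fixes $I_p$, so (4) implies (5).

Now assume (5) and put $E=\operatorname{diag}(1,0,\dots,0)$. Every conjugation that fixes $E$ fixes $\Sigma E$. Sign changes of the coordinates show that $\Sigma E$ is diagonal, and permutations of the last $p-1$ coordinates then give $\Sigma E=\alpha E+bI_p$ for some $\alpha,b$. Conjugating yields $\Sigma(uu')=\alpha uu'+bI_p$ for every unit vector $u$. By the spectral theorem, $\Sigma X=\alpha X+b\operatorname{tr}(X)I_p$ for all $X$. This is (4) with $\beta=\alpha+pb$, and $\alpha,\beta$ are positive because they are eigenvalues of $\Sigma$. $\square$

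3.2. *The problem with any number of samples.*

THEOREM 3.1. *Fix the sample sizes and any $\bar Y\in\mathcal S_p^r$. The following are equivalent.*

(a) *$\Sigma$ is orthogonally invariant.*

(b) *On every product set, $g_\Sigma$ and $g_0$ have the same critical points and the same minimizers.*

(c) *On every hyperplane (3), each critical point of $g_\Sigma$ is a critical point of $g_0$.*

PROOF. (i) Assume (a), and write $\bar Y_j=X_j+y_jI_p$ with $\operatorname{tr}(X_j)=0$. Traceless matrices are orthogonal to $I_p$, so (4) gives

$$(6)\qquad g_\Sigma(M)=\frac{F(A)}{\alpha}+\frac{G(t)}{\beta},$$

where

$$F(A)=\sum_j n_j\|X_j-A_j\|^2,\qquad G(t)=p\sum_j n_j(y_j-t_j)^2 .$$

Thus $(A,t)$ minimizes $g_\Sigma$ on $\mathcal A\times\mathcal T$ if and only if $A$ minimizes $F$ on $\mathcal A$ and $t$ minimizes $G$ on $\mathcal T$. The same holds for critical points, because a curve in $\mathcal A\times\mathcal T$ is a pair of curves, one in each factor, and either may be taken constant. Neither criterion involves $\alpha$ or $\beta$, and $g_0$ is the case $\alpha=\beta=1$. This proves (b), which contains (c).

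(ii) Assume (c). Let $B\neq0$ be traceless, and consider the hyperplane (3) that passes through

$$\hat M=(\bar Y_1-\Sigma B,\ \bar Y_2,\dots,\bar Y_r).$$

Its tangent vectors are the $V\in\mathcal S_p^r$ with $\langle B,V_1\rangle=0$. By (2), the derivatives of $g_\Sigma$ and $g_0$ at $\hat M$ in the direction $V$ are, respectively,

$$-2n_1\langle B,V_1\rangle\qquad\text{and}\qquad -2n_1\langle \Sigma B,V_1\rangle .$$

The first vanishes for every tangent vector, so by (c) the second does too. Hence $\Sigma B$ is a multiple of $B$.

Every nonzero traceless matrix is therefore an eigenvector of $\Sigma$. They all have the same eigenvalue, since the sum of two eigenvectors with different eigenvalues is nonzero and is not an eigenvector. Being self-adjoint, $\Sigma$ also preserves the orthogonal complement $\mathcal I_p$ of the traceless matrices. So (4) holds, and (a) follows. $\square$

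3.3. *The one- and two-sample problems.* The covariance matrix in [7] represents our operator $\Sigma$ in an orthonormal basis. The functions called $g_\Sigma$ and $g_{1,0}$ there are those in (2), apart from an immaterial factor $n_1$ when $r=1$.

COROLLARY 3.1 ([7], Theorems 3.1 and 3.2). *Each of the following conditions is equivalent to orthogonal invariance of $\Sigma$.*

(i) *For $r=1$: on every embedded submanifold of $\mathcal S_p$ that is orthogonal or parallel to $\mathcal I_p$, each critical point of $g_\Sigma$ is a critical point of $g_0$.*

(ii) *For $r=2$: on every embedded submanifold of $\mathcal S_p\times\mathcal S_p$ that is parallel to $(\mathcal I_p,\mathcal I_p)$ or to $\mathcal I_p\times\mathcal I_p$, each critical point of $g_\Sigma$ is a critical point of $g_0$.*

*It makes no difference whether the condition is imposed for one value of $\bar Y$ or for all values.*

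PROOF. Each class consists of product sets and contains the hyperplanes (3). For any fixed $\bar Y$, its condition therefore follows from (b) and implies (c). Condition (a) does not involve $\bar Y$. $\square$

The characterization holds for the MLEs themselves as well. Under invariance, (b) identifies them with the least squares estimators. Conversely, the functions (2) are convex, so their critical points on a hyperplane are exactly their minimizers. Agreement of the two estimators on the hyperplanes (3) thus gives (c).

EXAMPLE 3.1 ($p=2$, $r=1$). Let $Z_{11},Z_{22},Z_{12}$ be independent standard normals. Then $\Sigma$ fixes the diagonal entries of a matrix and doubles the others, so it is not orthogonally invariant. To see the estimators differ, take

$$B=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad \bar Y=\Sigma B=\begin{pmatrix}1&2\\2&-1\end{pmatrix}.$$

On the plane $\langle B,M\rangle=0$, the MLE is $0$, whereas the least squares estimator is $\bar Y-\tfrac32B\neq0$.

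**4. Summary and discussion.** The only earlier proof of Corollary 3.1 that we know is the one in [7]. It quotes Mallows's classification and adds a lemma on bilinear forms. Sufficiency is then checked on tangent spaces for each of the four classes of Section 2, using average and difference coordinates for two samples. Identity (6) replaces that lemma and all four cases.

For necessity, [7] uses a regression argument whose details are omitted, followed by a second projection problem and another bilinear computation. The two-sample converse is referred to the one-sample one. That step needs some adaptation, because the test sets used have constant trace, and no nonempty set in the two-sample classes does. The hyperplanes (3) are available for every $r$, so one derivative calculation gives both converses in full.

The shorter argument also supplies the statement needed in applications. Having the same critical points does not by itself make two functions share their global minimizers, and the cone of matrices with prescribed, ordered eigenvectors has a boundary. Theorem 3.1(b) compares global minimizers directly and assumes no smoothness, so it covers that cone without an examination of its faces.
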